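\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sing}{\mathrm{sin}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Diss}{\mathrm{Diss}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weaksto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\Graph}{\stackrel{\mathrm{g}}{\longrightarrow}}
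\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\foraa}{\text{for a.a.\ }}

\title[Stability and existence for doubly nonlinear inclusions]{Stability and existence for doubly nonlinear differential inclusions under sharp conditions on the dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study doubly nonlinear inclusions driven by a general maximal monotone operator and a nonsmooth, nonconvex energy. Roche, Rossi, and Stefanelli proved their stability under graph convergence of the operator, assuming a chain rule and superlinear coercivity in the force. We remove the chain rule and replace their coercivity by two weaker conditions: linear coercivity and an asymptotic Brezis--Haraux condition. The energies may vary and the approximating solutions may jump. In the same framework we prove existence of solutions, which they left open. In finite dimension, our two conditions characterize the operators for which the Cauchy problem is solvable for every admissible energy.
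\end{abstract}

\maketitle

\section{\bf Introduction}

The subject of this paper is the doubly nonlinear differential inclusion
\begin{equation}\label{dne}
\alpha(\dot u(t))+\partial\cE_t(u(t))\ni0\quad\text{in }X^*\qquad\foraa t\in(0,T).
\end{equation}
The Banach space $X$ is separable and reflexive, the operator $\alpha:X\rightrightarrows X^*$ is maximal monotone with $0\in\alpha(0)$, and $\cE:[0,T]\times X\to(-\infty,\infty]$ is an energy with compact sublevels. The symbol $\partial\cE_t$ denotes the Fr\'echet subdifferential: at a point $x$ of finite energy,
\[
\zeta\in\partial\cE_t(x)\quad\Longleftrightarrow\quad \cE_t(x')\ge\cE_t(x)+\scal{\zeta,x'-x}+o(\|x'-x\|)\quad\text{as }x'\to x.
\]
We assume neither that $\cE_t$ is convex nor that $\alpha$ is cyclically monotone, i.e.\ the subdifferential of a convex potential. We ask for which operators \eqref{dne} is stable under perturbations, and for which it can be solved.

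For convex energies, existence results allowing for a noncyclic $\alpha$ go back to {\sc Colli \& Visintin} \cite{CV} and {\sc Colli} \cite{Colli}, and stability was studied by {\sc Aizicovici \& Yan} \cite{AY}. {\sc Visintin} \cite{Vis13,Vis15} developed a theory of structural stability for monotone and doubly nonlinear flows, based on a weak type of convergence of the operators.

For general nonconvex energies, the existence theory relies on a potential, $\alpha=\partial\psi$. {\sc Mielke, Rossi, \& Savar\'e} \cite{MRS13} proved existence and stability for superlinear $\psi$ under a chain rule for $\cE$; see also \cite{MR24}. Recently {\sc Pinzi, Riva, \& Savar\'e} \cite{PRS} gave an existence proof by duality which admits velocity constraints. It also needs a potential, and it uses a chain rule to recover the inclusion. For particular approximations of rate-independent systems, a precise description of the limit at jumps is available \cite{MRS12,MRS16,RSS}.

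The closest work to ours is that of {\sc Roche, Rossi, \& Stefanelli} \cite{RRS}, which treats noncyclic operators and nonconvex energies together. Their main result \cite[Thm.\ 4.5]{RRS} concerns operators $\alpha_n$ which converge to $\alpha$ as graphs and satisfy
\begin{equation}\label{pq}
\scal{y,x}\ge c_1\|x\|^p+c_2\|y\|_*^q-c_3\qquad\text{for all }n\in\N,\ (x,y)\in\alpha_n,
\end{equation}
with $c_i>0$, $p\ge1$, and $q>1$. Suppose that $\cE$ obeys a chain rule along $BV$ curves, and that one is given absolutely continuous solutions for $\alpha_n$ satisfying the energy identity. Then a subsequence converges to a $BV$ curve which solves \eqref{dne} and fulfills an energy inequality. The existence of the approximating solutions is left open in \cite[Sec.\ 1]{RRS}, and we are not aware of a later answer.

\medskip
\paragraph{\bf Our result.}
We replace \eqref{pq} by the two conditions
\begin{equation}\label{intro-cond}
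\scal{y-y_*,x}\ge c(\|x\|+\|y\|_*)-c',\qquad
\liminf_{n\to\infty,\ \|x\|\to\infty}\frac{\scal{y-y_0,x}}{\|x\|}\ge0
\end{equation}
on the pairs $(x,y)\in\alpha_n$. The first is required for some $y_*\in X^*$, the second for every $y_0$ in the range of $\alpha$. Both follow from \eqref{pq} as soon as $\max\{p,q\}>1$. Given the first condition, the second is automatic if the $\alpha_n$ are cyclically monotone or if the limit is rate-independent. For the energies of \cite[Assumption 3.9]{RRS}, and with no chain rule, we prove the following.
\begin{enumerate}
\item \emph{Stability} (Theorem \ref{thm:main}). All the conclusions of \cite[Thm.\ 4.5]{RRS} hold under \eqref{intro-cond}. The energies may depend on $n$, and the approximating solutions need only be $BV$ curves satisfying an energy inequality. Thus approximations and limit belong to the same class.
\item \emph{Existence} (Theorem \ref{thm:exist}). If $\alpha$ satisfies \eqref{intro-cond}, then \eqref{dne} has such a solution for every initial datum of finite energy. Under \eqref{pq} with $p>1$, this solution lies in $W^{1,p}(0,T;X)$.
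\item \emph{Sharpness} (Theorem \ref{thm:sharp}). If $\dim X<\infty$, the existence statement holds for all admissible energies if and only if $\alpha$ satisfies \eqref{intro-cond}. The second condition in \eqref{intro-cond} is also necessary for stability.
\end{enumerate}
Simply allowing $q=1$ in \cite[Thm.\ 4.5]{RRS} would make that theorem false, see Example \ref{ex:rot}.

As in \cite{RRS}, we identify the limit through the Fitzpatrick function and use Young measures in the manner of \cite{RS06,MRS13}. The new difficulty is that velocities and forces are both bounded only in $L^1$, so they may concentrate simultaneously. The second condition in \eqref{intro-cond} ensures that the displacement produced by concentration dissipates enough energy. For existence, incremental minimization is not available, since $\alpha$ has no potential. We use instead an explicit scheme for the Moreau envelope of $\cE$, adapting the proximal aiming technique of control theory \cite{CLSS,CLSW}.

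We do not treat state-dependent dissipation as in \cite{MRS13,PRS}, nor the more general subdifferentials of \cite{MRS13}. We also do not describe the transition paths at jumps.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{s:fitz} discusses the conditions on the operators. Section \ref{s:setup} introduces the energies and the notion of solution, and shows that the chain rule assumed in \cite{RRS} always holds. The main results are stated in Section \ref{s:main}, where we also prove their sharpness. Stability is proved in Section \ref{s:proof} and existence in Section \ref{s:exist}. Appendix \ref{s:app} contains two measure-theoretic tools.

\section{\bf Fitzpatrick theory and growth conditions}\label{s:fitz}

We identify operators with their graphs and write $D(\alpha)$ and $R(\alpha)$ for domain and range. Let $\MM$ be the class of maximal monotone $\alpha\subset X\times X^*$ with $0\in\alpha(0)$. Note that $\scal{y,x}\ge0$ on every $\alpha\in\MM$.

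Our statements are invariant under equivalent renorming. Since $X^*$ is separable, we may therefore assume that $\frac12\|\cdot\|^2$ is Fr\'echet differentiable \cite[Ch.\ II]{DGZ}. Its derivative $J$ satisfies $\scal{Jx,x}=\|x\|^2=\|Jx\|_*^2$. We use two classical facts \cite{Rock,Barbu}. If $\alpha\in\MM$ and $\delta>0$, then $\alpha+\delta J$ belongs to $\MM$ and is onto. If $\alpha\in\MM$ has bounded range, then $D(\alpha)=X$.

\medskip
\paragraph{\bf The Fitzpatrick function.}
For $\alpha\in\MM$ set
\[
f_\alpha(v,\eta):=\sup_{(x,y)\in\alpha}\big(\scal{y,v}+\scal{\eta,x}-\scal{y,x}\big)\in[0,\infty].
\]
By {\sc Fitzpatrick}'s theorem \cite{Fitz},
\begin{equation}\label{fitz}
f_\alpha(v,\eta)\ge\scal{\eta,v},\qquad\text{with equality if and only if }\eta\in\alpha(v).
\end{equation}
In \cite{RRS}, jumps are measured by the recession function $f_\alpha^\infty(w,0)=\sup_{\lambda>0}f_\alpha(\lambda w,0)/\lambda$. Exchanging the two suprema shows that this is the support function of the range:
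\begin{equation}\label{h}
f^\infty_\alpha(w,0)=h_\alpha(w):=\sup_{y\in R(\alpha)}\scal{y,w}\in[0,\infty].
\end{equation}

\begin{lemma}\label{l:h}
Let $\alpha\in\MM$, $y_*\in X^*$, and $c,c'>0$ satisfy $\scal{y-y_*,x}\ge c\|x\|-c'$ for all $(x,y)\in\alpha$. Then $h_\alpha(w)\ge\scal{y_*,w}+c\|w\|$ for all $w\in X$.
\end{lemma}

\begin{proof}
Let $\|\eta\|_*<c$. For $\delta>0$ choose $(x_\delta,y_\delta)\in\alpha$ with $y_\delta+\delta Jx_\delta=y_*+\eta$. Then $\scal{\eta,x_\delta}\ge c\|x_\delta\|-c'$, so $(x_\delta)$ is bounded and $y_\delta\to y_*+\eta$ as $\delta\downarrow0$. Hence $h_\alpha(w)\ge\scal{y_*+\eta,w}$, and we take the supremum over $\eta$.
\end{proof}

\subsection{Approximation of maximal monotone operators}
Let $\alpha_n,\alpha\in\MM$. Graph convergence $\alpha_n\Graph\alpha$ means that each point of $\alpha$ is the strong limit of a sequence of points of $\alpha_n$. The precise form of \eqref{intro-cond} is
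\begin{equation}\label{a1}\tag{$\alpha_1$}
\begin{gathered}
\exists\,y_*\in X^*,\ c,c'>0\quad\forall\,n\in\N\quad\forall\,(x,y)\in\alpha_n:\\
\scal{y-y_*,x}\ge c(\|x\|+\|y\|_*)-c',
\end{gathered}
\end{equation}
\begin{equation}\label{a2}\tag{$\alpha_2$}
\begin{gathered}
\forall\,y_0\in R(\alpha),\ \eps>0\quad\exists\,M,n_0\quad\forall\,n\ge n_0\quad\forall\,(x,y)\in\alpha_n:\\
\scal{y-y_0,x}\ge-\eps\|x\|-M.
\end{gathered}
\end{equation}
A single operator $\alpha$ is said to satisfy these conditions if the constant sequence $\alpha_n=\alpha$ does. In that case, \eqref{a2} with $\eps=0$ would read $f_\alpha(0,y_0)<\infty$, which is part of the condition of {\sc Brezis \& Haraux} \cite{BH}. Related asymptotic quantities appear in \cite{BN}.

\begin{lemma}\label{l:blow}
If \eqref{a2} fails, there exist $y_0\in R(\alpha)$, $n_k\uparrow\infty$, and $(x_k,y_k)\in\alpha_{n_k}$ such that
\[
r_k:=\|x_k\|\to\infty,\qquad w_k:=x_k/r_k\weakto w,\qquad a_k:=\scal{y_k,w_k}\to a,\qquad 0\le a<\scal{y_0,w}.
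\]
\end{lemma}

\begin{proof}
For some $y_0$ and $\eps$ we find $n_k\uparrow\infty$ and $(x_k,y_k)\in\alpha_{n_k}$ with $0\le\scal{y_k,x_k}<\scal{y_0,x_k}-\eps r_k-k$. Thus $r_k\to\infty$ and $0\le a_k\le\scal{y_0,w_k}-\eps$. It remains to extract a subsequence.
\end{proof}

\begin{proposition}\label{p:suff}
Let $\alpha_n\Graph\alpha$ in $\MM$ and assume \eqref{a1}. Each of the following implies \eqref{a2}:
\begin{itemize}
\item[(a)] for every $\delta>0$ there is $C_\delta$ such that $\min\{\|x\|,\|y\|_*\}\le\delta\scal{y,x}+C_\delta$ for all $n$ and all $(x,y)\in\alpha_n$;
\item[(b)] the limit $\alpha$ has bounded range;
\item[(c)] every $\alpha_n$ is cyclically monotone.
\end{itemize}
In particular, \eqref{pq} with $p,q\ge1$ and $\max\{p,q\}>1$ implies both \eqref{a1} and \eqref{a2}.
\end{proposition}

\begin{proof}
Suppose that \eqref{a2} fails, and take the sequence of Lemma \ref{l:blow}. By \eqref{a1}, $(y_k/r_k)$ is bounded, so we may assume $y_k/r_k\weakto\eta$. Given $(x,y)\in\alpha$, choose $(x_k',y_k')\in\alpha_{n_k}$ converging to it. Dividing $\scal{y_k-y_k',x_k-x_k'}\ge0$ by $r_k$ and passing to the limit, we get
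\begin{equation}\label{rec}
\scal{y,w}+\scal{\eta,x}\le a\qquad\text{for all }(x,y)\in\alpha.
\end{equation}
Since $a<\scal{y_0,w}$, this forces $\eta\ne0$.

Under (a), $\min\{1,\|y_k\|_*/r_k\}\le\delta a_k+C_\delta/r_k$ for all $\delta$, whence $\eta=0$. Under (b), we have $D(\alpha)=X$ and the first term in \eqref{rec} is bounded, whence again $\eta=0$. Under (c), write $\alpha_n=\partial\psi_n$ with $\psi_n(0)=0=\min\psi_n$, and take $(x'_k,y'_k)$ as above with $y=y_0$. Then
\[
\scal{y_k,x_k}\ge\psi_{n_k}(x_k)\ge\scal{y_k',x_k-x_k'},
\]
and division by $r_k$ gives $a\ge\scal{y_0,w}$. Each case is contradictory.

Finally, \eqref{pq} gives \eqref{a1} with $y_*=0$. If $\max\{p,q\}>1$, it gives (a) by Young's inequality.
\end{proof}

\section{\bf Setup and preliminary results}\label{s:setup}

\subsection{Preliminaries on $BV$ functions}
Elements of $BV([0,T];X)$ are defined everywhere and have finite pointwise variation $\Var(u;[0,T])$. As $X$ is reflexive, such a curve is strongly differentiable almost everywhere, and $\dot u\in L^1(0,T;X)$ is the density of the absolutely continuous part of the measure $\mathrm du$; see \cite{Brezis,Moreau}. We put
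\[
u^\sing(t):=u(t)-\int_0^t\dot u(r)\dd r,
\]
and use the same notation for scalar functions. If $\phi:[0,T]\to\R$ is nondecreasing, so is $\phi^\sing$.

For $\alpha\in\MM$ and $\xi\in L^1(0,T;X^*)$ define
\begin{align*}
\Var_\alpha(u;[s,t])&:=\sup\Big\{\sum_{i=1}^Nh_\alpha\big(u(t_i)-u(t_{i-1})\big):\ s=t_0<\dots<t_N=t\Big\},\\
\Diss_\alpha(u,\xi;[s,t])&:=\int_s^tf_\alpha(\dot u(r),-\xi(r))\dd r+\Var_\alpha(u^\sing;[s,t]).
\end{align*}
Both quantities are nonnegative. They are additive over adjacent intervals, because $h_\alpha$ is sublinear.

To compare with \cite{RRS}, write the singular part of $\mathrm du$ as $\vartheta\mu$, where $\mu$ is its variation measure. Then
\begin{equation}\label{compare}
\int_{(0,t)}f_\alpha^\infty(\vartheta,0)\dd\mu\le V(t):=\Var_\alpha(u^\sing;[0,t]).
\end{equation}
Indeed, let $V(t)<\infty$. For each $y\in R(\alpha)$ the function $V-\scal{y,u^\sing}$ is nondecreasing on $[0,t]$. Hence the density of $\mathrm dV$ with respect to $\mu$ is at least $\scal{y,\vartheta}$, $\mu$-a.e.\ in $(0,t)$. Now take the supremum over a countable dense subset of $R(\alpha)$ and use \eqref{h}.

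\subsection{Basic assumptions}
With an energy $\cE$ of domain $[0,T]\times D$, differentiable in time, we associate the sets
\[
\Gamma_\cE(t):=\big\{(x,\zeta,e,p)\in D\times X^*\times\R^2:\ \zeta\in\partial\cE_t(x),\ e=\cE_t(x),\ p\le\partial_t\cE_t(x)\big\}.
\]
Convergence of quadruples $(x,\zeta,e,p)$ always means weak convergence of $\zeta$ and strong convergence of the other entries.

\begin{definition}[Admissible energy]\label{d:energy}
The energy $\cE$ is \emph{admissible} if:
\begin{itemize}
\item[$(\cE_0)$] its domain has the form $[0,T]\times D$, each $\cE_t$ is lower semicontinuous, $\inf\cE>0$, and the graph of $\partial\cE$ is a Borel subset of $[0,T]\times X\times X^*$;
\item[$(\cE_1)$] the map $x\mapsto\cE_0(x)$ has compact sublevels;
\item[$(\cE_2)$] for $x\in D$ the map $t\mapsto\cE_t(x)$ is differentiable, and $|\partial_t\cE_t(x)|\le C_1\cE_t(x)$ with $C_1$ independent of $(t,x)$;
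\item[$(\cE_3)$] $\Gamma_\cE(t)$ is sequentially closed for each $t\in[0,T]$.
\end{itemize}
\end{definition}

Condition $(\cE_2)$ gives
\begin{equation}\label{gron}
\cE_t(x)\le e^{C_1|t-s|}\cE_s(x)\qquad\text{for all }s,t\in[0,T],\ x\in X.
\end{equation}
Hence $\cE$ is jointly lower semicontinuous and $\partial_t\cE$ is a Borel function. In view of $(\cE_2)$ and \eqref{gron}, Definition \ref{d:energy} is a restatement of \cite[Assumption 3.9]{RRS}.

\begin{definition}[Local solution]\label{d:sol}
A triple $(u,\xi,E)\in BV([0,T];X)\times L^1(0,T;X^*)\times BV([0,T])$ is a \emph{local solution} for $(\alpha,\cE)$ if
\begin{gather}
\xi(t)\in\partial\cE_t(u(t))\quad\text{and}\quad-\xi(t)\in\alpha(\dot u(t))\qquad\foraa t\in(0,T),\label{s1}\\
E(t)\ge\cE_t(u(t))\quad\text{for all }t,\text{ with equality for $t=0$ and for a.a.\ }t,\label{s2}\\
E(t)+\Diss_\alpha(u,\xi;[s,t])\le E(s)+\int_s^t\partial_t\cE_r(u(r))\dd r\qquad\text{for all }0\le s\le t\le T.\label{s3}
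\end{gather}
\end{definition}

The name is borrowed from the rate-independent theory \cite{MRS12}. The approximating solutions in \cite{RRS} are pairs with $u\in W^{1,1}(0,T;X)$ which satisfy \eqref{s1} and the energy identity, that is, \eqref{s3} with equality and with $E(t)=\cE_t(u(t))$. They are local solutions.

\medskip
\paragraph{\bf The chain rule.}
The next result shows that \cite[Assumption 4.4]{RRS} is always fulfilled. For time-independent energies the argument is classical, cf.\ \cite[Lemme 3.3]{Brezis} and \cite{MST,AGS}. The additional point here is that no continuity of $\partial_t\cE$ is needed.

\begin{proposition}\label{p:chain}
Let $\cE$ satisfy $(\cE_0)$ and $(\cE_2)$. Let $u\in BV([0,T];X)$ and $E\in BV([0,T])$ satisfy $E(t)=\cE_t(u(t))$ almost everywhere. Then, for a.a.\ $t$,
\begin{equation}\label{chain}
\dot E(t)=\scal{\zeta,\dot u(t)}+\partial_t\cE_t(u(t))\qquad\text{for all }\zeta\in\partial\cE_t(u(t)).
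\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be the set of $r\in(0,T)$ at which $u$ and $E$ are differentiable and $E(r)=\cE_r(u(r))$. It has full measure. For $r\in G$ put $P(r):=\partial_t\cE_r(u(r))$ and
\[
\omega_k(r):=\sup\Big\{\Big|\frac{\cE_s(u(r))-\cE_r(u(r))}{s-r}-P(r)\Big|:\ s\in[0,T],\ 0<|s-r|<\frac1k\Big\}.
\]
The supremum can be restricted to rational $s$, so $\omega_k$ is measurable. By $(\cE_2)$, $\omega_k\to0$ pointwise on $G$. The theorems of Egorov and Lusin give compact sets $A\subset G$, of measure arbitrarily close to $T$, such that $\omega_k\to0$ uniformly on $A$ and $P|_A$ is continuous.

All but countably many $t\in A$ are accumulation points of $A$ from both sides. Fix such a $t$ and $\zeta\in\partial\cE_t(u(t))$. As $r\to t$ in $A$,
\begin{align*}
\cE_r(u(r))-\cE_t(u(r))&=(r-t)P(t)+o(|r-t|),\\
\cE_t(u(r))-\cE_t(u(t))&\ge(r-t)\scal{\zeta,\dot u(t)}+o(|r-t|).
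\end{align*}
The first line follows from the choice of $A$. The second follows from the definition of $\partial\cE_t$ and the differentiability of $u$ at $t$. The left-hand sides add up to $E(r)-E(t)$. Dividing by $r-t$ and letting $r\downarrow t$ and $r\uparrow t$, we obtain the two inequalities which make up \eqref{chain}.
\end{proof}

In particular, every local solution satisfies the pointwise energy identity
\begin{equation}\label{pointwise}
\dot E(t)+f_\alpha(\dot u(t),-\xi(t))=\partial_t\cE_t(u(t))\qquad\foraa t\in(0,T).
\end{equation}

\section{\bf Main results}\label{s:main}

We collect the hypotheses on the approximating problems.

\begin{assum}\label{A}
The operators $\alpha_n,\alpha\in\MM$ satisfy $\alpha_n\Graph\alpha$, \eqref{a1}, and \eqref{a2}.
\end{assum}

\begin{assum}\label{B}
The energies $\cE^n,\cE$ are admissible with a common constant $C_1$, and $\bigcup_n\{\cE^n_0\le S\}$ is relatively compact for every $S>0$. For every $t\in[0,T]$ and every sequence $n_k\uparrow\infty$:
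\begin{itemize}
\item[(i)] if $x_k\to x$, then $\liminf_k\cE_t^{n_k}(x_k)\ge\cE_t(x)$;
\item[(ii)] if $q_k\in\Gamma_{\cE^{n_k}}(t)$ converge to $q$, then $q\in\Gamma_\cE(t)$.
\end{itemize}
\end{assum}

Assumption \ref{B} is modeled on \cite[Thm.\ 4.8]{MRS13}. For $\cE^n=\cE$ it only says that $\cE$ is admissible.

\begin{theorem}[Stability]\label{thm:main}
Let Assumptions \ref{A} and \ref{B} hold. Let $(u_n,\xi_n,E_n)$ be local solutions for $(\alpha_n,\cE^n)$ with
\[
u_n(0)\weakto u_0,\qquad\cE_0^n(u_n(0))\to\cE_0(u_0)<\infty,
\]
and set $P_n(t):=\partial_t\cE^n_t(u_n(t))$. Then there is a local solution $(u,\xi,E)$ for $(\alpha,\cE)$ with $u(0)=u_0$ such that, along a subsequence,
\begin{gather}
u_n(t)\to u(t)\ \text{ and }\ E_n(t)\to E(t)\ \text{ for all }t\in[0,T],\qquad \mathrm du_n\weaksto\mathrm du\ \text{ on }(0,T),\label{c1}\\
P_n\to\partial_t\cE_{(\cdot)}(u(\cdot))\ \text{ in }L^1(0,T),\qquad\scal{\xi_n-\xi,\dot u_n-\dot u}\to0\ \text{ in measure}.\label{c2}
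\end{gather}
If $(\|\xi_n\|_*)$ is uniformly integrable, then also $\xi_n\weakto\xi$ in $L^1(0,T;X^*)$.
\end{theorem}

\begin{remark}\label{r:contains}
Theorem \ref{thm:main} contains \cite[Thm.\ 4.5]{RRS}. The hypotheses of that theorem imply ours by Proposition \ref{p:suff}. Its energy inequality follows from \eqref{s3} with $s=0$, together with \eqref{s2} and \eqref{compare}. Its pointwise energy identity is \eqref{pointwise}. Finally, \eqref{pq} passes to $\alpha$ by graph convergence and $\scal{-\xi,\dot u}$ is integrable, so $\xi\in L^q(0,T;X^*)$ and $\dot u\in L^p(0,T;X)$.
\end{remark}

\subsection{Further results}
The hypotheses for stability also suffice to construct solutions.

\begin{theorem}[Existence]\label{thm:exist}
Let $\alpha\in\MM$ satisfy \eqref{a1} and \eqref{a2}, and let $\cE$ be admissible. For every $u_0\in D$ there is a local solution for $(\alpha,\cE)$ with $u(0)=u_0$.
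\end{theorem}

\paragraph{\bf The absolutely continuous case.}
For $p=1$ solutions may have to jump. For $p>1$ we obtain the absolutely continuous solutions whose existence was left open in \cite{RRS}.

\begin{corollary}\label{c:ac}
Let $\alpha\in\MM$ satisfy \eqref{pq} with $p>1$ and $q\ge1$, let $\cE$ be admissible, and let $u_0\in D$. Then there are $u\in W^{1,p}(0,T;X)$ and $\xi\in L^q(0,T;X^*)$ fulfilling $u(0)=u_0$, \eqref{s1}, and
\[
\cE_t(u(t))+\int_s^tf_\alpha(\dot u,-\xi)\dd r\le\cE_s(u(s))+\int_s^t\partial_t\cE_r(u(r))\dd r
\]
for $s=0$ and for a.a.\ $s\in(0,T)$, and for all $t\in[s,T]$.
\end{corollary}

\begin{proof}
By Proposition \ref{p:suff}, Theorem \ref{thm:exist} provides a local solution. Lemma \ref{l:h} applies with $y_*=0$ and every $c>0$, so $h_\alpha(w)=\infty$ for $w\ne0$. Hence $u^\sing$ is constant. The integrability follows as in Remark \ref{r:contains}, and the inequality follows from \eqref{s2}--\eqref{s3}.
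\end{proof}

\paragraph{\bf The rate-independent case.}
Let $\alpha=\partial\psi$, with $\psi:X\to[0,\infty)$ convex, lower semicontinuous, and positively $1$-homogeneous. Then $\psi$ is continuous, $R(\alpha)=\partial\psi(0)$ is bounded, and $h_\alpha=\psi$. By Proposition \ref{p:suff}(b), Assumption \ref{A} holds for \emph{every} sequence $\alpha_n\Graph\alpha$ in $\MM$ satisfying \eqref{a1}. A local solution has $f_\alpha(\dot u,-\xi)=\psi(\dot u)$ almost everywhere. By the sublinearity of $\psi$, it therefore satisfies
\[
-\xi(t)\in\partial\psi(0)\ \ \foraa t,\qquad
E(t)+\Var_\alpha(u;[s,t])\le E(s)+\int_s^t\partial_t\cE_r(u(r))\dd r\ \ \text{ for all }s\le t,
\]
where $\Var_\alpha$ is now the usual variation induced by $\psi$.

\subsection{Necessity of the conditions on the operators}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $X=\R^d$ and $\alpha\in\MM$.
\begin{enumerate}
\item The following are equivalent:
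\begin{itemize}
\item[i)] $\alpha$ satisfies \eqref{a1} and \eqref{a2};
\item[ii)] for every admissible $\cE$ and every $u_0\in D$ there is a local solution with $u(0)=u_0$;
\item[iii)] the same holds for every admissible $\cE$ which is convex in the state variable.
\end{itemize}
\item Let $\alpha_n\Graph\alpha$ in $\MM$ violate \eqref{a2}. Then, along a subsequence, there are convex energies $\cE^n,\cE$ satisfying Assumption \ref{B} and Lipschitz local solutions $u_n$ for $(\alpha_n,\cE^n)$, with $u_n(0)=0$ and $\cE_0^n(0)\to\cE_0(0)<\infty$, which converge pointwise to a curve that is not part of any local solution for $(\alpha,\cE)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the Euclidean structure of $\R^d$. Let $w$ be a unit vector, and let $\varphi:[0,T]\times[0,1]\to[1,\infty)$ be continuous and convex in its second variable, with $\partial_t\varphi$ continuous. We denote by $\cE[w,\varphi]$ the energy which equals $\varphi(t,s)$ at $(t,sw)$, $s\in[0,1]$, and $+\infty$ elsewhere. It is admissible, since its domain is compact and the convex subgradient inequality passes to the limit.

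In (1), the implication i) $\Rightarrow$ ii) is Theorem \ref{thm:exist}, and ii) $\Rightarrow$ iii) is trivial. Assume iii).

\smallskip\noindent
\textbf{Claim 1: $0$ is an interior point of $\operatorname{conv}D(\alpha)$.}
Otherwise there is a unit vector $w$ with $w\cdot x\le0$ on $D(\alpha)$. By maximality, $\lambda w\in\alpha(0)$ for all $\lambda\ge0$, so $h_\alpha(z)=\infty$ whenever $w\cdot z>0$. Along any local solution, $w\cdot\dot u\le0$ almost everywhere and $w\cdot u^\sing$ is nonincreasing. Thus $w\cdot u$ is nonincreasing. For $\cE[w,2-\sqrt s]$ and $u_0=0$ this forces $u\equiv0$. But $\partial\cE_t(0)=\emptyset$, a contradiction.

By Claim 1 there are finitely many $(\bar x_i,\bar y_i)\in\alpha$ such that $\operatorname{conv}\{\bar x_i\}$ contains a ball $B_\rho(0)$. Monotonicity then gives a constant $K$ with
\begin{equation}\label{ybound}
\rho|y|\le\max_i\,y\cdot\bar x_i\le y\cdot x+K(1+|x|)\qquad\text{for all }(x,y)\in\alpha.
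\end{equation}

\noindent
\textbf{Claim 2: \eqref{a2} holds.}
Otherwise take the sequence of Lemma \ref{l:blow}. Now $w_k\to w$ and $|w|=1$. By \eqref{ybound}, $(y_k/r_k)$ is bounded, so
\[
\frac{y_k\cdot w}{r_k}=\frac{a_k}{r_k}+\frac{y_k}{r_k}\cdot(w-w_k)\to0.
\]
Let $\lambda\in\R$ and $\eta\in\alpha(\lambda w)$. Dividing $(y_k-\eta)\cdot(x_k-\lambda w)\ge0$ by $r_k$ and passing to the limit, we find
\begin{equation}\label{etaw}
\eta\cdot w\le a.
\end{equation}
Choose $b$ with $a<b<y_0\cdot w$, and take a local solution for $\cE[w,1+b(1-s)]$ with $u_0=0$. For $s<1$, every $\zeta\in\partial\cE_t(sw)$ satisfies $-\zeta\cdot w\ge b$. Since $\dot u\in\R w$, \eqref{s1} and \eqref{etaw} imply $u=w$ almost everywhere. Hence $\dot u=0$ almost everywhere and $u^\sing=u$. At a time $t$ with $u(t)=w$, \eqref{s2} and \eqref{s3} give $1+h_\alpha(w)\le1+b$. This contradicts $b<y_0\cdot w$.

\smallskip\noindent
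\textbf{Claim 3: $\operatorname{conv}R(\alpha)$ has an interior point.}
Otherwise, as $0\in R(\alpha)$, some unit vector $w$ is orthogonal to $R(\alpha)$. Take a local solution for $\cE[w,2+\ell(t)s]$, where $\ell(t)=(t/T)^3\sin(1/t)$ and $\ell(0)=0$. Since $\xi\cdot w=0$, the point $u(t)$ minimizes $\cE_t$ for a.a.\ $t$. Thus $u=0$ a.e.\ on $\{\ell>0\}$ and $u=w$ a.e.\ on $\{\ell<0\}$, which is impossible for a $BV$ curve.

\smallskip\noindent
\textbf{Claim 4: \eqref{a1} holds.}
By Claim 3, some ball $B_{2\eps}(y_*)$ lies in the convex hull of finitely many $\hat y_i\in R(\alpha)$. By Claim 2 there is $M$ such that
\[
y_*\cdot x+2\eps|x|\le\max_i\,\hat y_i\cdot x\le y\cdot x+\eps|x|+M\qquad\text{for all }(x,y)\in\alpha.
\]
Thus $\eps|x|\le(y-y_*)\cdot x+M$. Moreover, \eqref{ybound} gives $\rho|y|\le(y-y_*)\cdot x+(K+|y_*|)|x|+K$. These two estimates imply \eqref{a1}, and (1) is proved.

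\smallskip
To prove (2), take the sequence of Lemma \ref{l:blow} and set
\[
\cE^{n_k}:=\cE[w_k,1+a_k(1-s)],\qquad\cE:=\cE[w,1+a(1-s)].
\]
Assumption \ref{B} holds, because $w_k\to w$, $a_k\to a$, and the subgradient inequality passes to the limit. Let $u_{n_k}(t):=\min\{r_kt,1\}w_k$, and let $\xi_{n_k}(t)$ equal $-y_k$ for $t<1/r_k$ and $0$ afterwards. These pairs satisfy \eqref{s1} and the energy identity. Their limit has $u(0)=0$ and $u(t)=w$ for $t>0$. For this curve, \eqref{s2} and \eqref{s3} would give $h_\alpha(w)\le a$, which is false.
\end{proof}

\subsection{Examples}

\begin{example}[Dry friction with a gyroscopic force]\label{ex:rot}
Let $X=\R^2$ and let $Q$ be the rotation by $\pi/2$. The operators $\alpha_n=\partial|\cdot|+Q/n$ are proposed in \cite[Sec.\ 4.1]{RRS} as a noncyclic approximation of $\partial|\cdot|$. On $\alpha_n$ we have $y\cdot x=|x|$ and $|x|/n-1\le|y|\le|x|+1$. Hence \eqref{pq} fails for every $q>1$. It holds with $p=q=1$, so Theorem \ref{thm:main} applies by Proposition \ref{p:suff}(b).

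Now let $\alpha_n=\alpha=\partial|\cdot|+Q$, which also satisfies \eqref{pq} with $p=q=1$, and let $\cE=\cE[e_1,2-s]$. With $s_n(t)=\min\{1,n(t-T/2)^+\}$, the pairs $u_n=(s_n,0)$, $\xi_n=-(1,\dot s_n)$ satisfy \eqref{s1} and the energy identity. The limit jumps by $e_1$ at $T/2$. However, $f^\infty_\alpha(e_1,0)=\infty$, because $(\lambda,-1)\in\alpha(0,-\lambda)$ for all $\lambda>0$. So \cite[Thm.\ 4.5]{RRS} fails for $p=q=1$, even with a fixed operator and a fixed convex energy.
\end{example}

\begin{example}[Failure of the energy identity]
Let $X=\R$ and let $\alpha$ be the identity. Set $\cE_t(x)=2+\sqrt{-x}$ on $[-1,0)$, $\cE_t(0)=1$, and $\cE_t=+\infty$ elsewhere. This energy is admissible, since its derivative diverges as $x\uparrow0$. The absolutely continuous solution starting at $-1$ reaches $0$ at time $4/3$, where its energy drops by $1$. Hence the inequality in Corollary \ref{c:ac} cannot be improved to an identity without further hypotheses.
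\end{example}

The Hamiltonian examples of \cite[Sec.\ 4.3]{RRS} satisfy neither \eqref{pq} nor \eqref{a1}, because the range of the limit operator lies in a proper closed subspace. They are not covered here. Claim 3 above shows that, for such an operator, solvability depends on the particular energy.

\section{\bf Proof of Theorem \ref{thm:main}}\label{s:proof}

\paragraph{\bf Outline.}
We prove a statement on approximate solutions, which will also be used for Theorem \ref{thm:exist}. A Young measure describes the joint oscillations of velocity, force, dissipation rate, and power. The displacement and the dissipation which this measure does not capture are compared in Step 3, the only step that uses \eqref{a2}. Proposition \ref{p:chain} then identifies the limit.

\begin{proposition}\label{p:core}
Let Assumption \ref{A} hold and let $\cE$ be admissible. Let $u_n\in BV([0,T];X)$ and $\xi_n\in L^1(0,T;X^*)$, and let $E_n,P_n:[0,T]\to\R$ be measurable. Suppose that $u_n$, $E_n$, $P_n$ are bounded uniformly in $n$ and $t$, that $-\xi_n\in\alpha_n(\dot u_n)$ almost everywhere, and that
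\begin{equation}\label{ein}
E_n(t)+\Diss_{\alpha_n}(u_n,\xi_n;[s,t])\le E_n(s)+\int_s^tP_n\dd r\qquad\text{for all }0\le s\le t\le T.
\end{equation}
Suppose moreover that:
\begin{itemize}
\item[(H1)] for every $t$, the sequence $(u_n(t))$ is relatively compact, and each subsequential limit $(x,e)$ of $(u_n(t),E_n(t))$ satisfies $e\ge\cE_t(x)$;
\item[(H2)] for a.a.\ $t$, each subsequential limit of $(u_n(t),\xi_n(t),E_n(t),P_n(t))$ lies in $\Gamma_\cE(t)$;
\item[(H3)] $u_n(0)\weakto u_0$ and $\limsup_nE_n(0)\le\cE_0(u_0)$.
\end{itemize}
Then the conclusions of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
Subsequences are not relabeled, and $C$ denotes constants independent of $n$. Put
\[
g_n:=\scal{-\xi_n,\dot u_n}=f_{\alpha_n}(\dot u_n,-\xi_n)\ge0,\qquad d_n(t):=\Diss_{\alpha_n}(u_n,\xi_n;[0,t]).
\]

\noindent
\textbf{Step 1 - A priori estimates and compactness:}
By \eqref{ein}, $d_n(T)\le C$. We apply \eqref{a1} to the integral part of $d_n(T)$ and Lemma \ref{l:h} to its singular part. This gives
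\[
c\int_0^T\big(\|\dot u_n\|+\|\xi_n\|_*\big)\dd t+c\,\Var(u_n^\sing;[0,T])\le d_n(T)-\scal{y_*,u_n(T)-u_n(0)}+c'T\le C.
\]
In particular, $\Var(u_n;[0,T])\le C$. The functions $d_n$ and $t\mapsto Ct-E_n(t)$ are nondecreasing and uniformly bounded. By Helly's theorem and (H1), along a subsequence
\[
u_n(t)\to u(t),\qquad E_n(t)\to E(t),\qquad d_n(t)\to d(t)\qquad\text{for all }t\in[0,T],
\]
where $u$ and $E$ have bounded variation and $d$ is nondecreasing. Integration by parts and the bound on the variations give $\mathrm du_n\weaksto\mathrm du$, so \eqref{c1} holds. By (H1), $E(t)\ge\cE_t(u(t))$ for all $t$. By (H3), $u(0)=u_0$ and $E(0)=\cE_0(u_0)$.

\smallskip\noindent
\textbf{Step 2 - The Young measure:}
The sequence $z_n:=(\dot u_n,\xi_n,g_n,P_n)$ is bounded in $L^1(0,T;Y)$, where $Y:=X\times X^*\times\R^2$. We write $z=(v,\zeta,g,p)$ for points of $Y$. Theorem \ref{t:young} provides a further subsequence and a Young measure $(\sigma_t)$. For a.a.\ $t$, $\sigma_t$ is concentrated on the set $L(t)$ of weak subsequential limits of $(z_n(t))$. By \eqref{ylsc} with $H=\|z\|$, the barycenter
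\[
(\bar v(t),\xi(t),\bar g(t),\bar p(t)):=\int_Yz\dd\sigma_t(z)
\]
is well defined and belongs to $L^1(0,T;Y)$.

For a.a.\ $t$ the set $L(t)$ is nonempty, and (H2) gives $(u(t),\zeta,E(t),p)\in\Gamma_\cE(t)$ for every $z\in L(t)$. Thus $E(t)=\cE_t(u(t))$ almost everywhere, which completes the proof of \eqref{s2}. Put $P(t):=\partial_t\cE_t(u(t))$. Since Fr\'echet subdifferentials are closed and convex, we also obtain
\begin{equation}\label{bary}
\xi(t)\in\partial\cE_t(u(t)),\qquad p\le P(t)\ \text{ for $\sigma_t$-a.a.\ }z,\qquad\foraa t\in(0,T).
\end{equation}
Taking $H=\pm\mathbf 1_{(s,t)}\,p$ in \eqref{ylsc} yields $\int_s^tP_n\dd r\to\int_s^t\bar p\dd r$. Therefore \eqref{ein} gives
\begin{equation}\label{elim}
E(t)+d(t)-d(s)\le E(s)+\int_s^t\bar p\dd r\qquad\text{for all }s\le t.
\end{equation}

\noindent
\textbf{Step 3 - The dissipation due to concentrations:}
We claim that, for every $y\in R(\alpha)$, the function
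\begin{equation}\label{phi}
\phi_y(t):=d(t)-\scal{y,u(t)}-\int_0^t\big(\bar g-\scal{y,\bar v}\big)\dd r
\end{equation}
is nondecreasing. Choose $y_n\in R(\alpha_n)$ with $y_n\to y$, and fix $s<t$ and $\eps>0$. The function
\[
H_\eps(z):=g-\scal{y,v}+\eps\|v\|
\]
is weakly lower semicontinuous. By \eqref{a2}, $H_\eps(z_n)\ge-M$ almost everywhere for $n\ge n_0$. Since $\Var_{\alpha_n}(u_n^\sing;[s,t])\ge\scal{y_n,u_n^\sing(t)-u_n^\sing(s)}$, we have
\begin{align*}
d_n(t)-d_n(s)-\scal{y_n,u_n(t)-u_n(s)}&\ge\int_s^t\big(g_n-\scal{y_n,\dot u_n}\big)\dd r\\
&\ge\int_s^tH_\eps(z_n)\dd r-C\big(\eps+\|y_n-y\|_*\big),
\end{align*}
where $C=\sup_n\|\dot u_n\|_{L^1}$. We pass to the limit by \eqref{ylsc} and discard the nonnegative term $\eps\|v\|$. The result is $\phi_y(t)-\phi_y(s)\ge-C\eps$, and the claim follows as $\eps\downarrow0$.

We draw two consequences. For a.a.\ $t$, the functions $d$ and $u$ are differentiable at $t$, and $t$ is a Lebesgue point of $\bar g$ and $\bar v$. These conditions do not involve $y$. At each such $t$, differentiating \eqref{phi} gives
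\begin{equation}\label{acpart}
\dot d(t)\ge\bar g(t)+\scal{y,\dot u(t)-\bar v(t)}\qquad\text{for all }y\in R(\alpha).
\end{equation}
Next, $\phi_y^\sing=d^\sing-\scal{y,u^\sing}$ is nondecreasing. Taking the supremum over $y$, we find $d^\sing(t)-d^\sing(s)\ge h_\alpha(u^\sing(t)-u^\sing(s))$. Summing over partitions gives
\begin{equation}\label{singpart}
d^\sing(t)-d^\sing(s)\ge\Var_\alpha(u^\sing;[s,t])\qquad\text{for all }s\le t.
\end{equation}

\noindent
\textbf{Step 4 - Identification of the limit:}
For $(x,y)\in X\times X^*$ consider the continuous affine function
\[
m_{x,y}(z):=g-\scal{y,v}+\scal{\zeta,x}+\scal{y,x},\qquad\text{so that}\quad m_{x,y}(z_n)=\scal{-\xi_n-y,\dot u_n-x}.
\]
Fix $t$ outside the null sets met so far, with $-\xi_n(t)\in\alpha_n(\dot u_n(t))$ for all $n$. Given $(x,y)\in\alpha$, choose $(x_n,y_n)\in\alpha_n$ converging strongly to it. By monotonicity, $m_{x_n,y_n}(z_n(t))\ge0$. Passing to the limit along weakly convergent subsequences of $(z_n(t))$, we see that $m_{x,y}\ge0$ on $L(t)$. Together with \eqref{acpart}, this yields
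\begin{equation}\label{key}
\dot d(t)-\big(\scal{y,\dot u(t)}+\scal{-\xi(t),x}-\scal{y,x}\big)\ge\int_Ym_{x,y}\dd\sigma_t\ge0\qquad\text{for all }(x,y)\in\alpha.
\end{equation}
Hence $\dot d\ge f_\alpha(\dot u,-\xi)$ almost everywhere. We use in turn \eqref{fitz}, this bound, \eqref{elim}, \eqref{bary}, and Proposition \ref{p:chain}, and obtain almost everywhere
\begin{equation}\label{loop}
\scal{-\xi,\dot u}\le f_\alpha(\dot u,-\xi)\le\dot d\le\bar p-\dot E\le P-\dot E=\scal{-\xi,\dot u}.
\end{equation}
All of these are therefore equalities. By \eqref{fitz}, $-\xi\in\alpha(\dot u)$, so \eqref{s1} holds. Moreover $\bar p=P$, and by \eqref{singpart}
\[
d(t)-d(s)=\int_s^t\dot d\dd r+d^\sing(t)-d^\sing(s)\ge\Diss_\alpha(u,\xi;[s,t]).
\]
Now \eqref{elim} gives \eqref{s3}, so $(u,\xi,E)$ is a local solution.

\smallskip\noindent
\textbf{Step 5 - Enhanced convergences:}
Choose $(x,y)=(\dot u(t),-\xi(t))\in\alpha$ in \eqref{key}. The left-hand side vanishes by \eqref{loop}, so $m_{\dot u(t),-\xi(t)}=0$ $\sigma_t$-almost everywhere. Likewise $p=P(t)$ $\sigma_t$-almost everywhere, by \eqref{bary} and $\bar p=P$. We apply \eqref{ylsc} to
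\[
H(t,z):=-\min\big\{1,\ |m_{\dot u(t),-\xi(t)}(z)|+|p-P(t)|\big\},
\]
which is bounded and weakly continuous in $z$. It follows that $\scal{\xi_n-\xi,\dot u_n-\dot u}\to0$ and $P_n\to P$ in measure. As $(P_n)$ is uniformly bounded, \eqref{c2} holds. Finally, if $(\|\xi_n\|_*)$ is uniformly integrable, we may take $H(t,z)=\pm\scal{\zeta,\chi(t)}$ with $\chi\in L^\infty(0,T;X)$. This gives $\xi_n\weakto\xi$ in $L^1(0,T;X^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{s2}, \eqref{s3}, and $(\cE_2)$, we have $|P_n|\le C_1E_n$ and
\[
0\le E_n(t)\le E_n(0)+C_1\int_0^tE_n\dd r.
\]
Gronwall's lemma bounds $E_n$, and hence $P_n$, uniformly. By \eqref{gron} and Assumption \ref{B}, all the points $u_n(t)$ lie in one compact set. Conditions (H1) and (H2) follow from (i) and (ii) of Assumption \ref{B}, and (H3) holds by hypothesis. Thus Proposition \ref{p:core} applies.
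\end{proof}

\section{\bf Proof of Theorem \ref{thm:exist}}\label{s:exist}

\paragraph{\bf Outline.}
We construct polygonal curves to which Proposition \ref{p:core} applies. At every point, the Moreau envelope of $\cE$ is touched from above by a differentiable function. A short explicit step therefore satisfies an upper energy estimate, whatever its direction. This mechanism is familiar from \cite{CLSS,CLSW} and, for concave energies, from \cite{BCC}. Since $(\cE_3)$ is assumed only at fixed times, we adapt the steps to the compact sets $A_j$ of Lemma \ref{l:SD}, as in measurable viability theory \cite{FPR}.

\smallskip\noindent
\textbf{Step 1 - Regularization:}
The operators $\alpha_n:=\alpha+J/n$ belong to $\MM$, are onto, and converge to $\alpha$ as graphs. Adding $Jx/n$ to $y$ does not decrease $\scal{y,x}$, and it increases $\|y\|_*$ by at most $\|x\|$. Hence $(\alpha_n)$ satisfies \eqref{a2}, and also \eqref{a1} with $c/2$ in place of $c$. Thus Assumption \ref{A} holds. Define
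\[
\cY_n(t,x):=\min_{w\in X}\Big(\cE_t(w)+\frac n2\|x-w\|^2\Big).
\]
The minimum is attained, because $\cE_t$ is lower semicontinuous with compact sublevels. The function $\cY_n$ inherits \eqref{gron}, and $\sqrt{\cY_n(t,\cdot)}$ is an infimum of $\sqrt{n/2}$-Lipschitz functions. Hence $\cY_n$ is continuous on $[0,T]\times X$.

\smallskip\noindent
\textbf{Step 2 - One step of the scheme:}
Fix $n$. Given $(\theta,x)\in[0,T]\times X$, choose a minimizer $w$ for $\cY_n(\theta,x)$ and set
\[
\zeta:=nJ(x-w),\qquad p:=\partial_t\cE_\theta(w)+\frac1n.
\]
Minimality and the Fr\'echet differentiability of $\|\cdot\|^2$ give
\begin{equation}\label{prox}
\zeta\in\partial\cE_\theta(w),\qquad\cY_n(\theta,x)=\cE_\theta(w)+\frac{\|\zeta\|_*^2}{2n}.
\end{equation}
Choose $v$ with $-\zeta\in\alpha_n(v)$. Then $\|v\|^2/n\le\scal{-\zeta,v}$, so that
\begin{equation}\label{vbound}
\scal{\zeta,v}\le0,\qquad\|v\|\le n\|\zeta\|_*.
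\end{equation}
Let $\theta<T$. The function $\tau\mapsto\cE_{\theta+\tau}(w)+\frac n2\|x+\tau v-w\|^2$ dominates $\cY_n(\theta+\tau,x+\tau v)$ and agrees with it at $\tau=0$. Its right derivative there is $\scal{\zeta,v}+p-1/n$. Since the sets $A_j$ are closed, we can choose $\tau\in(0,T-\theta]$ so small that
\begin{gather}
\cY_n(\theta+\tau,x+\tau v)\le\cY_n(\theta,x)+\tau\big(\scal{\zeta,v}+p\big),\label{t1}\\
\tau\big(1+\|v\|+|\scal{\zeta,v}+p|\big)\le1/n,\label{t2}\\
[\theta,\theta+\tau]\cap A_j=\emptyset\qquad\text{for all $j\le n$ such that }\theta\notin A_j.\label{t3}
\end{gather}
For $t\in[\theta,\theta+\tau)$ we define
\begin{equation}\label{interp}
\begin{gathered}
u_n(t):=x+(t-\theta)v,\qquad E_n(t):=\cY_n(\theta,x)+(t-\theta)\big(\scal{\zeta,v}+p\big),\\
(\theta_n,w_n,\xi_n,P_n)(t):=(\theta,w,\zeta,p).
\end{gathered}
\end{equation}
The next node is $(\theta+\tau,x+\tau v)$. If $\theta=T$, we use \eqref{interp} at $t=T$ only, and stop.

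\smallskip\noindent
\textbf{Step 3 - Reaching the final time:}
There is no lower bound on $\tau$, so we define the nodes $(t_\gamma,x_\gamma)$ by transfinite recursion, starting from $(0,u_0)$. Let $\kappa:=\max\{C_1,1\}$ and $S:=(1+\cE_0(u_0))e^{\kappa T}$. Along the recursion we maintain the bound
\begin{equation}\label{nodes}
1+\cY_n(t_\gamma,x_\gamma)\le(1+\cE_0(u_0))e^{\kappa t_\gamma}\le S,
\end{equation}
and the property that $u_n$ is $n\sqrt{2nS}$-Lipschitz on $[0,t_\gamma]$, with $u_n(t_\gamma)=x_\gamma$. Both hold for $\gamma=0$.

If $t_\gamma<T$, Step 2 defines the node of index $\gamma+1$. The bound \eqref{nodes} persists by \eqref{t1}, because $\scal{\zeta,v}+p\le\kappa(1+\cY_n(\theta,x))$. The Lipschitz bound persists by \eqref{prox} and \eqref{vbound}. At a limit ordinal $\lambda$ we put $t_\lambda:=\sup_{\gamma<\lambda}t_\gamma$ and $x_\lambda:=\lim_{t\uparrow t_\lambda}u_n(t)$. This limit exists by the Lipschitz bound, and \eqref{nodes} persists by the continuity of $\cY_n$.

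The intervals $(t_\gamma,t_{\gamma+1})$ are nonempty and pairwise disjoint, so the recursion reaches $T$ at a countable ordinal. For $t<T$, the least $\gamma$ with $t_\gamma>t$ is a successor. Hence the countably many intervals $[t_\gamma,t_{\gamma+1})$ partition $[0,T)$. The functions in \eqref{interp} are thus defined and measurable on $[0,T]$, they are bounded for fixed $n$, and $-\xi_n\in\alpha_n(\dot u_n)$ almost everywhere.

Consider
\[
F(t):=E_n(t)-\int_0^t\big(\scal{\xi_n,\dot u_n}+P_n\big)\dd r.
\]
This function is constant on each $[t_\gamma,t_{\gamma+1})$, and $F(t_{\gamma+1})\le F(t_\gamma)$ by \eqref{t1}. At limit ordinals, $F(t_\lambda)=\lim_{\gamma\uparrow\lambda}F(t_\gamma)$ by the continuity of $\cY_n$. By transfinite induction, $F$ is nonincreasing. Since $u_n^\sing$ is constant, this is exactly \eqref{ein}.

\smallskip\noindent
\textbf{Step 4 - Passage to the limit:}
By \eqref{prox}, \eqref{nodes}, and \eqref{gron}, all the points $w_n(t)$ lie in the compact set $\{\cE_0\le e^{C_1T}S\}$. Using also \eqref{t2}, we have for every $t\in[0,T]$
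\begin{equation}\label{errors}
\begin{gathered}
|\theta_n(t)-t|\le\frac1n,\qquad\|u_n(t)-w_n(t)\|\le\frac1n+\sqrt{\frac{2S}n},\\
\Big|E_n(t)-\cE_{\theta_n(t)}(w_n(t))-\frac{\|\xi_n(t)\|_*^2}{2n}\Big|\le\frac1n.
\end{gathered}
\end{equation}
Moreover $|E_n|\le S$ and $|P_n|\le C_1S+1$. Thus $u_n$, $E_n$, $P_n$ are uniformly bounded, and (H1) follows from \eqref{errors} and the joint lower semicontinuity of $\cE$. Condition (H3) holds since $u_n(0)=u_0$ and $E_n(0)=\cY_n(0,u_0)\le\cE_0(u_0)$.

To check (H2), let $t\in A_j$ for some $j$. By \eqref{t3}, $\theta_n(t)\in A_j$ for all $n\ge j$. Suppose that $(u_n,\xi_n,E_n,P_n)(t)$ converges along a subsequence. Then $\xi_n(t)$ is bounded along it. By \eqref{errors}, the quadruples
\[
\Big(w_n(t),\ \xi_n(t),\ \cE_{\theta_n(t)}(w_n(t)),\ P_n(t)-\frac1n\Big)\in\Gamma_\cE(\theta_n(t))
\]
have the same limit. This limit lies in $\Gamma_\cE(t)$ by Lemma \ref{l:SD}. Since $\bigcup_jA_j$ has full measure, (H2) holds, and Proposition \ref{p:core} provides the required local solution. \qed

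\appendix
\section{\bf Young measure and measurability results}\label{s:app}

We use the fundamental theorem on Young measures in the following form.

\begin{theorem}\label{t:young}
Let $Y$ be a separable reflexive Banach space and let $(z_n)$ be bounded in $L^1(0,T;Y)$. There are a subsequence and a measurable family $(\sigma_t)_{t\in(0,T)}$ of Borel probability measures on $Y$ with the following properties. For a.a.\ $t$, $\sigma_t$ is concentrated on the set of weak limits of subsequences of $(z_n(t))$. Moreover,
\begin{equation}\label{ylsc}
\liminf_{n\to\infty}\int_0^TH(t,z_n(t))\dd t\ge\int_0^T\int_YH(t,z)\dd\sigma_t(z)\dd t
\end{equation}
for every jointly measurable $H:(0,T)\times Y\to\R$ which is sequentially weakly lower semicontinuous in $z$ and for which the negative parts $H^-(\cdot,z_n(\cdot))$ are uniformly integrable.
\end{theorem}

The corresponding statement for tight sequences in a Polish space is classical \cite{Balder84,Balder00,Valadier}, and Theorem \ref{t:young} reduces to it as follows. Let $(\ell_i)$ be dense in the unit ball of $Y^*$, and endow $Z:=\{(z,r)\in Y\times\R:\|z\|\le r\}$ with the metric
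\[
\sum_i2^{-i}|\scal{\ell_i,z-z'}|+|r-r'|.
\]
The sets $\{r\le R\}$ are compact, so $Z$ is complete and separable. Convergence in $Z$ means weak convergence of $z$ together with convergence of $r$. The sequence $(z_n,\|z_n\|)$ is tight in $Z$, and $\sigma_t$ is the projection onto $Y$ of its Young measure.

The last lemma is a Scorza-Dragoni property of a well-known type, cf.\ \cite{FPR}. We include the proof.

\begin{lemma}\label{l:SD}
Let $\cE$ be admissible. There are compact sets $A_j\subset[0,T]$, $j\in\N$, whose union has full measure and which have the following property. If $t_k\in A_j$ for a fixed $j$, $t_k\to t$, and $q_k\in\Gamma_\cE(t_k)$ converge to $q$, then $q\in\Gamma_\cE(t)$.
\end{lemma}

\begin{proof}
For $m\in\N$ let $Z_m:=\{\cE_0\le m\}\times\{\|\zeta\|_*\le m\}\times[-m,m]^2$, with the weak topology on the second factor. This space is compact and metrizable; fix a metric on it. The weak and strong Borel sets of $X^*$ coincide. Hence $\{(t,q)\in[0,T]\times Z_m:q\in\Gamma_\cE(t)\}$ is a Borel set, by $(\cE_0)$ and because $\cE$ and $\partial_t\cE$ are Borel functions. For $q\in Z_m$ put
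\[
\delta_{m,q}(t):=\min\big\{1,\operatorname{dist}(q,\Gamma_\cE(t)\cap Z_m)\big\},\qquad\operatorname{dist}(q,\emptyset):=\infty.
\]
For $a\le1$ the set $\{\delta_{m,q}<a\}$ is the projection of a Borel set, hence Lebesgue measurable. By Lusin's theorem there is a compact set $A_j$ with $|[0,T]\setminus A_j|<1/j$ such that $\delta_{m,q}|_{A_j}$ is continuous for all $m$ and all $q$ in a countable dense subset of $Z_m$. As $\delta_{m,q}(t)$ is $1$-Lipschitz in $q$, the same holds for all $q\in Z_m$.

Now let $t_k$ and $q_k$ be as in the statement. By \eqref{gron}, all the $q_k$ and their limit $q$ lie in one $Z_m$. Hence $\delta_{m,q}(t)=\lim_k\delta_{m,q}(t_k)=0$, and $(\cE_3)$ gives $q\in\Gamma_\cE(t)$.
\end{proof}

\end{document}
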